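\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}[1]{{}^{t}\!#1}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[On the polynomial nature...]{ON THE POLYNOMIAL NATURE OF THE STRUCTURE
TRANSVERSE TO A NILPOTENT ORBIT.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sabourin's theorem that the Poisson structure
transverse to a nilpotent adjoint orbit is polynomial for every
$\ad h$-invariant complement of the centralizer. The constraint matrix is
inverted only near the origin. We also give a short verification of his family
of quadratic structures in $sl_n$.
\end{abstract}

\maketitle

\section*{\bf 0. Introduction}

This note is devoted to a simpler proof of the polynomiality of the Poisson
structures transverse to nilpotent orbits.

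Take an $sl_2$-triple $(h,e,f)$ in a complex semi-simple Lie algebra $\g$. Each
complement $\n$ of the centralizer $\g^e$ gives a slice $N=e+\n^{\perp}$ to the
orbit of $e$. Near $e$, this slice carries the transverse Poisson structure of
A.~Weinstein ([WE]), whose coefficients are rational in linear coordinates
$q$ (M.~Saint-Germain, [SG]). After computations of P.A.~Damianou ([DA]),
R.~Cushman and M.~Roberts ([CU-RO]) proved that they are polynomials when
$\n=[f,\g]$. An analogue for current algebras appears earlier in
([FE], 3.2). H.~Sabourin ([SA], Theorem 2.3) obtained the result for all
$\ad h$-invariant complements, and this is the theorem we prove.

Dirac's formula for the transverse structure involves the inverse of a
``constraint matrix'' $C(q)$, and the usual proofs control this inverse on the
whole slice. Sabourin, followed by Damianou, Sabourin and P.~Vanhaecke
([DA-SA-VA], Section 3), expands $\det C(q)$ and computes the sum of the
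weights of $\n$ to see that this determinant is constant. For $\n=[f,\g]$,
A.~De Sole, V.~Kac and D.~Valeri ([DS-KA-VA], Section 2) construct a nilpotent
operator and express the bracket through its geometric series. For the same
complement, W.L.~Gan and V.~Ginzburg ([GA-GI], appendix) prove nondegeneracy at
every point of $N$. One can then conclude by Cramer's rule, since a complex
polynomial without zeros is constant. Another route, also in [GA-GI],
identifies the whole of $N$ with a Hamiltonian reduction by a unipotent group.

Our observation is that this global step can be left out, with nothing put in
its place. When the coordinates are rescaled according to their weights, the
factors attached to $\n$ cancel in Dirac's formula, whatever they are. Each
coefficient of the bracket is thus a quasi-homogeneous power series in
variables of positive weight, hence a polynomial. No determinant, auxiliary
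operator or information on the weights of $\n$ is needed. The same lines prove
the quasi-homogeneity theorem of ([DA-SA-VA], Proposition 3.3), and the
invertibility of $C(q)$ on all of $N$ becomes a corollary.

The ingredients are not ours. The rescaling is the contracting action of
Kostant and Slodowy (see [SL], 7.4), which Gan and Ginzburg use to pass from a
neighbourhood of $e$ to the whole slice. The homogeneity of the entries in
Dirac's formula is in [SA] and [DA-SA-VA], the works closest to this one. That
a quasi-homogeneous series in variables of positive weight terminates is
classical. What we add is that these facts already suffice, when they are
applied to the bracket itself.

Paragraph 1 recalls Dirac's formula and paragraph 2 contains the proof.
Paragraph 3, which is independent of paragraph 2, verifies without root
computations the other result announced in the abstract of [SA], on quadratic
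structures in $sl_n(\C)$.

\section{\bf The matrix of a transverse structure.}

\subsection{}
Let $\g$ be a finite-dimensional complex Lie algebra and let $\mu\in\g^*$. The
stabilizer $\g^{\mu}$ is the kernel of the form $(Y,Y')\mapsto\mu([Y,Y'])$.
Choose a complement $\n$ of $\g^{\mu}$, a basis $(Z_1,\dots,Z_k)$ of $\g^{\mu}$
and a basis $(X_1,\dots,X_p)$ of $\n$. The slice $N$ is the set of linear forms
that agree with $\mu$ on $\n$. Its points are the forms $\mu_q$, $q\in\C^k$,
given by
$$
\mu_q(Z_i)=\mu(Z_i)+q_i,\qquad \mu_q(X_l)=\mu(X_l).
$$
Define three matrices by
$$
A(q)_{i,j}=\mu_q([Z_i,Z_j]),\quad
D(q)_{l,j}=\mu_q([X_l,Z_j]),\quad
C(q)_{l,m}=\mu_q([X_l,X_m]).
$$
An alternating form is nondegenerate on any complement of its kernel, so $C(0)$
is invertible. For $q$ near $0$, the matrix of brackets $\{q_i,q_j\}$ of the
transverse structure is given by Dirac's formula (see [SA], 1.2, or
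[DA-SA-VA], Section 2):
\begin{equation}\label{dirac}
\Lambda_N(q)=A(q)+\tr{D(q)}\,C(q)^{-1}D(q).
\end{equation}
In particular, $\Lambda_N$ is holomorphic near $0$.

\subsection{}
A change of the basis $(X_l)$ replaces $C$ and $D$ by $PC\,\tr{P}$ and $PD$,
with $P$ constant and invertible, and leaves $\Lambda_N$ unchanged. A change of
the basis $(Z_i)$ is a linear change of the coordinates $q$. So, to prove that
$\Lambda_N$ is polynomial, we may use any bases we like.

\section{\bf The case of a nilpotent orbit.}

\subsection{}
From now on $\g$ is semi-simple, $K$ is its Killing form, $(h,e,f)$ is an
$sl_2$-triple and $\mu=K(e,\cdot)$. Then $\g^{\mu}=\g^e$, and $K$ identifies
$N$ with $e+\n^{\perp}$. Let $\g=\bigoplus_{m\in\mathbb Z}\g(m)$ be the grading
by the eigenvalues of $\ad h$. We use two standard facts.
\begin{itemize}
\item[(a)] The form $\mu$ vanishes on $\g(m)$ for $m\neq-2$, because
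$e\in\g(2)$ and $K$ is invariant.
\item[(b)] The centralizer $\g^e$ has a basis of vectors $Z_i\in\g(n_i)$ with
$n_i\geq0$, namely highest weight vectors for the triple.
\end{itemize}
We fix such a basis, and give the variable $q_i$ the weight $n_i+2$.

\subsection{}
Here is the theorem of [SA], together with its refinement in [DA-SA-VA].

\medskip
{\bf Theorem 2.1 :} {\it For any $\ad h$-invariant complement $\n$ of $\g^e$,
each coefficient $\Lambda_N(q)_{i,j}$ is a polynomial in $q$. All its monomials
have weight $n_i+n_j+2$.}

\medskip
{\bf Proof :} As $\n$ is $\ad h$-invariant, it has a basis of vectors
$X_l\in\g(\nu_l)$. Fix a real number $t$ with $0<t<1$, and put
$$
t\cdot q=(t^{n_1+2}q_1,\dots,t^{n_k+2}q_k),\qquad
S=\diag(t^{n_i+1}),\qquad T=\diag(t^{\nu_l+1}).
$$
We have
\begin{equation}\label{scale}
\mu_{t\cdot q}(Y)=t^{m+2}\mu_q(Y)\qquad\text{for all } Y\in\g(m).
\end{equation}
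It is enough to check this on the basis vectors. By (a) and (b),
$\mu_q(Z_i)=q_i$, while $\mu_q(X_l)=\mu(X_l)$ is a constant which is zero
unless $\nu_l+2=0$.

Applied to the brackets of basis vectors, \eqref{scale} reads
$$
A(t\cdot q)=SA(q)S,\qquad D(t\cdot q)=TD(q)S,\qquad C(t\cdot q)=TC(q)T.
$$
The matrix $T$ cancels in \eqref{dirac}. Hence, for $q$ near $0$,
\begin{equation}\label{key}
\Lambda_N(t\cdot q)=S\,\Lambda_N(q)\,S.
\end{equation}
Compare the Taylor series at $0$ of the $(i,j)$ entries. A monomial of weight
$w$ in $\Lambda_N(q)_{i,j}$ is multiplied by $t^w$ on the left and by
$t^{n_i+n_j+2}$ on the right. So only monomials of weight $n_i+n_j+2$ occur.
There are finitely many of these, since every variable has positive weight.
\qed

\subsection{}
The global statement on which the earlier proofs rest can now be recovered, if
it is wanted.

\medskip
{\bf Corollary 2.2 :} {\it Under the same hypothesis, $C(q)$ is invertible for
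every $q\in\C^k$, and formula \eqref{dirac} gives the polynomials of
Theorem 2.1 on the whole of $N$.}

\medskip
{\bf Proof :} Near $0$ we have $C(t\cdot q)^{-1}=T^{-1}C(q)^{-1}T^{-1}$. The
same comparison of Taylor series shows that $C(q)^{-1}$ agrees near $0$ with a
polynomial matrix $R(q)$. The polynomial identities $CR=1$ and
$\Lambda_N=A+\tr{D}RD$ hold near $0$, hence everywhere. \qed

\subsection{}
As an illustration, take the orbit $(3,1)$ of $sl_4(\C)$. Here
$(n_1,\dots,n_5)=(0,2,2,2,4)$, so the variables have weights $(2,4,4,4,6)$. For
every invariant complement, the coefficient $\Lambda_N(q)_{3,4}$ has weight
$6$. It is therefore a linear combination of
$$
q_5,\quad q_1q_2,\quad q_1q_3,\quad q_1q_4,\quad q_1^3,
$$
in agreement with the two computations of ([SA], 2.5). The invariance of $\n$
served only to obtain \eqref{scale}. It cannot simply be dropped: for this same
orbit, ([SA], 2.6) gives a non-invariant complement whose structure is not
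polynomial.

\section{\bf Quadratic structures in $sl_n(\C)$.}

\subsection{}
If the complement $\n$ is a subalgebra, then $\mu_q$ and $\mu$ agree on
$[\n,\n]$. The matrix $C(q)$ is then constant, and $\Lambda_N$ has degree at
most $2$ (Y.G.~Oh, [OH]). As in ([SA], 3.1), we call the orbit of $e$
{\it conormal} if $\g^e$ has an $\ad h$-invariant complement which is a
subalgebra. The following is Theorem 3.4 of [SA].

\medskip
{\bf Theorem 3.1 :} {\it A nilpotent orbit of $sl_n(\C)$ is conormal as soon as
any two parts of its partition differ by at most $1$.}

\medskip
These are the orbits of the powers of a regular nilpotent element.
D.~Panyushev ([PA], Sections 4 and 5) also gives complementary subalgebras for
them, generalizing the algebra of matrices with a zero column, which serves in
the regular case. Our subalgebra is of the same kind, and we claim no novelty
for it. We only replace the explicit centralizers of [SA] by a description
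that needs no computation.

\subsection{Proof of Theorem 3.1.}
Put $V=\C^n$ and let $d$ be the largest part. We may assume $d\geq2$.
Decompose $V$ into simple modules for the triple; their dimensions are $d$ or
$d-1$. Let $W_1$ and $W_2$ be spanned by the lowest weight vectors of the
summands of dimension $d$ and $d-1$ respectively. Then
$V=W_1\oplus\ker e^{d-1}$. Call $\pi$ the projection onto the second summand,
and put
$$
\mathfrak a=\{u\in gl(V)\ :\ u(W_1)=0,\ u(W_2)\subset W_1\}.
$$
A product of two elements of $\mathfrak a$ kills $W_1\oplus W_2$, so
$\mathfrak a$ is a subalgebra. It is $\ad h$-invariant, because $h$ preserves
$W_1$ and $W_2$.

As a $\C[e]$-module, $V$ is the direct sum of the cyclic modules generated by
these lowest weight vectors, and $e^d=0$. Hence an endomorphism $z$ commuting
with $e$ is the same thing as a pair of arbitrary linear maps $W_1\to V$ and
$W_2\to\ker e^{d-1}$. Given $u\in gl(V)$, the condition $u-z\in\mathfrak a$
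says that $z=u$ on $W_1$ and $z=\pi u$ on $W_2$. Exactly one $z$ satisfies it,
so
$$
gl(V)=gl(V)^e\oplus\mathfrak a.
$$
Finally, $u\mapsto u-\frac1n\operatorname{Tr}(u)\,\mathrm{Id}$ is a Lie algebra
morphism onto $sl(V)$. It commutes with $\ad h$, maps $gl(V)^e$ onto
$sl(V)^e$, and has its kernel inside $gl(V)^e$. The image of $\mathfrak a$ is
therefore the required complement. \qed

\bigskip
{\bf References.}

\smallskip
{\bf [CU-RO] : R.~Cushman, M.~Roberts.} {\it Poisson structures transverse to
coadjoint orbits.} Bull. Sci. Math. {\bf 126} (2002), 525--534.

{\bf [DA] : P.A.~Damianou.} {\it Transverse Poisson structures of coadjoint
orbits.} Bull. Sci. Math. {\bf 120} (1996), 195--214.

{\bf [DA-SA-VA] : P.A.~Damianou, H.~Sabourin, P.~Vanhaecke.} {\it Transverse
Poisson structures to adjoint orbits in semisimple Lie algebras.} Pacific J.
Math. {\bf 232} (2007), 111--138. Numbering as in arXiv:math/0605660.

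{\bf [DS-KA-VA] : A.~De Sole, V.G.~Kac, D.~Valeri.} {\it Structure of classical
(finite and affine) $\mathcal W$-algebras.} J. Eur. Math. Soc. {\bf 18} (2016),
1873--1908. arXiv:1404.0715.

{\bf [FE] : L.~Feh\'er, L.~O'Raifeartaigh, P.~Ruelle, I.~Tsutsui, A.~Wipf.}
{\it On the general structure of Hamiltonian reductions of the WZNW theory.}
arXiv:hep-th/9112068.

{\bf [GA-GI] : W.L.~Gan, V.~Ginzburg.} {\it Quantization of Slodowy slices.}
Int. Math. Res. Not. (2002), 243--255. The appendix was added later, in
arXiv:math/0105225.

{\bf [OH] : Y.G.~Oh.} {\it Some remarks on the transverse Poisson structures of
coadjoint orbits.} Lett. Math. Phys. {\bf 12} (1986), 87--91.

{\bf [PA] : D.~Panyushev.} {\it The index of subalgebras and strange coadjoint
orbits.} arXiv:2605.28796 (2026).

{\bf [SA] : H.~Sabourin.} {\it Sur la structure transverse \`a une orbite
nilpotente adjointe.} Canad. J. Math. {\bf 57} (2005), 750--770. Numbering as
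in arXiv:math/0311118.

{\bf [SG] : M.~Saint-Germain.} {\it Poisson algebras and transverse
structures.} J. Geom. Phys. {\bf 31} (1999), 153--194.

{\bf [SL] : P.~Slodowy.} {\it Simple singularities and simple algebraic
groups.} Lecture Notes in Math. {\bf 815}, Springer, 1980.

{\bf [WE] : A.~Weinstein.} {\it The local structure of Poisson manifolds.}
J. Differential Geom. {\bf 18} (1983), 523--557.

\end{document}
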